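\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\uw}{\underline{w}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of the Euclidean dimension bound]{A short proof of the
Euclidean dimension bound for harmonic functions on locally conformally flat
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a complete noncompact locally conformally flat manifold with
nonnegative Ricci curvature. Cai and Lai proved that the harmonic functions on
$M$ of growth order at most $d$ form a space of dimension no larger than on
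$\R^n$, and that equality at a positive integer $d$ characterizes $\R^n$. We give
a short proof of this theorem. It replaces nonlinear potential theory by two
linear differential inequalities for the conformal factor, and it treats all
rates of volume growth at once.
\end{abstract}
\maketitle

\section{Introduction}

On a complete manifold with nonnegative Ricci curvature, Yau's Liouville theorem
\cite{Y} and the gradient estimate of Cheng and Yau \cite{CY} rule out
nonconstant harmonic functions of sublinear growth. Functions of faster growth do
occur, and one would like to count them. For a connected complete manifold $M$, a
point $p\in M$ and a real number $d\ge0$, put
\[
\mathcal H_d(M):=\{u:\Delta_g u=0,\ |u|\le C(1+d_g(p,\cdot))^d
\text{ for some }C\},
\]
and $h_d(M):=\dim\mathcal H_d(M)$. Two questions of Yau have guided the study of
these spaces when $\Ric\ge0$:
\begin{enumerate}
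\item[Q1] Is $h_d(M)$ finite?
\item[Q2] Is $h_d(M^n)\le h_d(\R^n)$?
\end{enumerate}

Colding and Minicozzi \cite{CM} answered {\bf Q1} affirmatively; see also Li
\cite{L}. The inequality in {\bf Q2} holds for $d=1$ by Li--Tam \cite{LT1}, with
the equality case settled in \cite{CCM}. Donnelly \cite{D} showed that it can fail
for non-integer $d$, and the recent preprints \cite{O1,O2} give counterexamples for
integer $d$. A positive answer therefore needs further hypotheses. Lin--Wang--Xu
\cite{LWX} obtained one for integer $d$ on three-manifolds with nonnegative
sectional curvature and Euclidean volume growth. In the locally conformally flat
case the answer is due to Cai and Lai \cite{CL}, and our purpose is to give a
short proof of their theorem.

\begin{theoremx}[Cai--Lai]\label{thm:A}
Suppose that $(M^n,g)$, $n\ge3$, is connected, complete, noncompact and locally
conformally flat, and that $\Ric_g\ge0$. Then
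\[
h_d(M)\le h_d(\R^n)\qquad\text{for every real } d\ge0.
\]
Equality at an integer $d\ge1$ forces $M$ to be isometric to $\R^n$.
\end{theoremx}

The classification of Zhu \cite{Z} and Carron--Herzlich \cite{CH} leaves only one
substantial case, that of a metric $g=e^{2w}g_0$ conformal to the Euclidean
metric $g_0$ on $\R^n$. We prove the following estimate for it.

\begin{theoremx}\label{thm:B}
Let $g=e^{2w}g_0$ be a smooth complete metric on $\R^n$, $n\ge3$, with
$\Ric_g\ge0$. The limit
\[
m:=-\lim_{R\to\infty}\frac{\min_{|x|\le R}w(x)}{\ln R}
\]
exists, lies in $[0,1]$, and vanishes only if $w$ is constant. Set $a=1-m$, and
define $0=\sigma_0<\sigma_1<\cdots$ by
\begin{equation}\label{eq:sigma}
\sigma_\ell\bigl(\sigma_\ell+a(n-2)\bigr)=\ell(\ell+n-2).
\end{equation}
Given $d\ge0$, let $k$ be the largest integer with $\sigma_k\le ad$. Then
\[
h_d(\R^n,g)\le h_k(\R^n)\le h_{ad}(\R^n).
\]
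\end{theoremx}

The assertions about $m$ go back to Ma and Qing \cite{MQ} and are reproved below.
Ma \cite{M} showed that the asymptotic volume ratio is $\beta=a^{n-1}$. We do not
use this formula, but it identifies Theorem~\ref{thm:B} with the two upper bounds
of \cite{CL}. If $\beta=0$, then $k=0$ and only constants remain. If $\beta>0$,
then $h_k(\R^n)$ is the value of $h_d$ on the cone with metric
$d\rho^2+a^2\rho^2g_{\Sph}$. The matching lower bound, also considered in
\cite{CL}, is not part of Theorem~\ref{thm:A} and is not treated here.

The proof in \cite{CL} rests on the theory of $n$-superharmonic functions
developed in \cite{MQ,M}, which describes $w$ outside an exceptional set. For
$\beta=0$ it invokes a Liouville theorem of Carron \cite{C}. For $\beta>0$ it
compares $d_g$ with the Euclidean distance, sets up a weighted $G$-convergence,
propagates an $L^2$ doubling inequality, and blows down orthonormal bases.

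We keep the plan of comparing distances and blowing down, which \cite{CL} adapts
from Li--Tam \cite{LT2} and Lin \cite{Lin}, but each step becomes elementary.
\begin{itemize}
\item The radial Ricci curvature makes $w$ superharmonic for a fixed product
metric in the cylindrical coordinates about \emph{any} point. This gives both the
blow-down of $w$ and a H\"older bound for $d_g$, with no exceptional set.
\item With $U=e^{(n-2)w/2}$, the harmonic equation reads $\Delta(Uu)=u\Delta U$.
Since $\Delta U$ has a sign, this equation passes to the limit without any
convergence of gradients.
\item The dimension is bounded by a single rescaling at the maximum point of
$|x|^{-\gamma}|u|$, which works equally well for $a=0$.
\end{itemize}
Besides the classification and basic linear elliptic theory, we quote only the
weak Harnack inequality and the Cheng--Yau estimate.

Several of these devices have precedents. The radial Ricci curvature is used as a
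differential inequality in \cite{CH}, and Gursky--Viaclovsky \cite{GV} derive
convexity properties of the conformal factor from $\Ric\ge0$. For minima about the
origin, the concavity in Lemma~\ref{lem:concave} appears in \cite{M}, as does the
convergence of the rescaled conformal factors, both through the $n$-Laplacian. Our
treatment of these two facts is modelled on plurisubharmonic functions and on the
theory of tangents to subsolutions of Harvey--Lawson \cite{HL}.
Lemma~\ref{lem:distance} is the averaging argument behind Morrey's Dirichlet
growth theorem. Rescaling at a weighted maximum is a standard way to prove
estimates in weighted spaces; see for instance \cite{PR}.

Section~\ref{sec:factor} studies the conformal factor, and
Section~\ref{sec:distance} estimates the distance. Theorem~\ref{thm:B} is proved
in Section~\ref{sec:dimension} and Theorem~\ref{thm:A} in
Section~\ref{sec:completion}.

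{\bf Declaration on the use of AI:} The proof and the text of this note were
produced by an AI system.

\section{The asymptotic exponent of the conformal factor}\label{sec:factor}

In Sections~\ref{sec:factor}--\ref{sec:dimension}, the metric $g=e^{2w}g_0$ is as
in Theorem~\ref{thm:B}. The operators $\nabla$, $\Delta$ and the balls $B_s(x)$,
$B_s=B_s(0)$ are Euclidean. We write
\[
\uw_x(s):=\min_{|z-x|\le s}w(z),\qquad \uw:=\uw_0 .
\]
We need two forms of the weak Harnack inequality \cite[Theorem 8.18]{GT}. The
second is obtained by applying that theorem in coordinates along finite chains of
balls.

\begin{proposition}\label{prop:harnack}
Let $v\ge0$ be smooth.
\begin{enumerate}
\item If $v$ is superharmonic on $\R^n$ and $0<p<\frac n{n-2}$, then for all $x$
and $s>0$,
\[
\int_{B_s(x)}v^p\le C(n,p)\,s^n\inf_{B_s(x)}v^p .
\]
\item If $v$ is superharmonic on a connected Riemannian manifold $\Omega$ and
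$K\subset\Omega$ is compact, then $\int_Kv\le C(K,\Omega)\min_Kv$.
\end{enumerate}
\end{proposition}

\subsection{Two linear inequalities}
\ \\
For a Euclidean unit vector $\xi$, the condition $\Ric_g(\xi,\xi)\ge0$ reads
\begin{equation}\label{eq:ricci}
\Delta w+(n-2)\nabla^2w(\xi,\xi)\le-(n-2)\bigl(|\nabla w|^2-(\partial_\xi w)^2\bigr)\le0 .
\end{equation}
Summing over an orthonormal basis gives $\Delta w\le-\frac{n-2}2|\nabla w|^2$.
Thus $w$ is superharmonic, and
\begin{equation}\label{eq:U}
\Delta U\le0,\qquad\text{where } U:=e^{(n-2)w/2}.
\end{equation}
Next fix any $x\in\R^n$, use the coordinates $z=x+e^t\theta$ with
$(t,\theta)\in\R\times\Sph$, and take $\xi=\theta$ in \eqref{eq:ricci}. For
$s=e^t$ we have $s^2\Delta=\partial_t^2+(n-2)\partial_t+\Delta_{\Sph}$ and
$s^2\partial_s^2=\partial_t^2-\partial_t$. The first order terms cancel, leaving
\begin{equation}\label{eq:L}
Lw\le0,\qquad\text{where } L:=(n-1)\partial_t^2+\Delta_{\Sph}.
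\end{equation}
The operator $L$ is the Laplacian of the product metric
$\frac{dt^2}{n-1}+g_{\Sph}$, and $Lt=0$.

\begin{lemma}\label{lem:concave}
For every $x$, the function $\uw_x(s)$ is nonincreasing and concave in $\ln s$.
\end{lemma}

\begin{proof}
Monotonicity is clear. As $w$ is superharmonic, $\uw_x(s)$ is also the minimum of
$w$ on $\partial B_s(x)$. By \eqref{eq:L} and the minimum principle, on
$[t_1,t_2]\times\Sph$ the function $w$ lies above the affine function of $t$ that
equals $\uw_x(e^{t_i})$ at $t=t_i$, $i=1,2$. This is the concavity.
\end{proof}

From now on, slopes of $\uw_x$ are taken with respect to $\ln s$. The next lemma
bounds the average $g$-length of the segments issuing from $x$.

\begin{lemma}\label{lem:length}
For every $x\in\R^n$ and $\rho>0$,
\[
I(x,\rho):=\int_{\Sph}\int_0^\rho e^{w(x+s\theta)}\dd s\dd\theta
\le C(n)\int_0^\rho e^{\uw_x(s)}\dd s .
\]
\end{lemma}

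\begin{proof}
We have $I(x,\rho)=\int_{B_\rho(x)}e^{w(z)}|z-x|^{1-n}\dd z$ and
$e^w=U^{2/(n-2)}$. By \eqref{eq:U} and Proposition~\ref{prop:harnack}(1), the
shell $r/2\le|z-x|<r$ contributes at most
\[
Cr\,e^{\uw_x(r)}\le2C\int_{r/2}^re^{\uw_x(s)}\dd s .
\]
Sum over $r=2^{-i}\rho$, $i\ge0$.
\end{proof}

\subsection{Blow-down of the conformal factor}

\begin{lemma}\label{lem:m}
As $s\to\infty$, the slope of $\uw$ decreases to a limit $-m\in[-1,0]$. If $m=0$,
then $w$ is constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:concave} the limit exists in $[-\infty,0]$. Completeness gives
every Euclidean ray infinite $g$-length, so $I(0,\rho)\to\infty$ as
$\rho\to\infty$. Hence $\int_0^\infty e^{\uw(s)}\dd s=\infty$ by
Lemma~\ref{lem:length}, and this excludes $m>1$. If $m=0$, all slopes vanish and
$\uw\equiv w(0)$. The superharmonic function $w$ then attains its minimum and is
constant.
\end{proof}

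In particular $\uw(R)/\ln R\to-m$, which proves the assertions about $m$ in
Theorem~\ref{thm:B}. The lemma also gives
\begin{align}
\uw(\Lambda R)&\ge\uw(R)-\ln\Lambda
&&\text{for all } R>0,\ \Lambda\ge1,\label{eq:lower}\\
\uw(sR)-\uw(R)&\to-m\ln s
&&\text{as } R\to\infty,\label{eq:radial}
\end{align}
where the convergence is locally uniform in $s\in(0,\infty)$. Define
\[
w_R(y):=w(Ry)-\uw(R),\qquad g_R:=e^{2w_R}g_0,\qquad U_R:=e^{(n-2)w_R/2}.
\]
The map $y\mapsto Ry$ is an isometry from $g_R$ to $(Re^{\uw(R)})^{-2}g$. So $g_R$
is complete with $\Ric\ge0$, and $w_R$, $U_R$ satisfy \eqref{eq:U} and
\eqref{eq:L}.

\begin{proposition}\label{prop:blowdown}
As $R\to\infty$, we have
\[
w_R\to-m\ln|y|\quad\text{and}\quad U_R\to U_\infty:=|y|^{-m(n-2)/2}
\qquad\text{in }L^1_{\rm loc}(\R^n\setminus\{0\}).
\]
\end{proposition}

\begin{proof}
Let $K\subset\R^n\setminus\{0\}$ be a compact set containing the unit sphere, and
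choose $\Lambda$ with $K\subset\Omega:=\{\Lambda^{-1}<|y|<\Lambda\}$. Since
$w(Ry)\ge\uw(R|y|)$, by \eqref{eq:radial} there are numbers $\varepsilon_R\to0$
such that
\[
v_R:=w_R+m\ln|y|+\varepsilon_R\ge0\quad\text{on }\Omega .
\]
In the cylindrical coordinates about the origin, $Lv_R\le0$. Moreover
$v_R=\varepsilon_R$ at a point of the unit sphere where $w_R$ is minimal.
Proposition~\ref{prop:harnack}(2) yields $\int_Kv_R\le C\varepsilon_R$, which is
the first claim.

Consequently $U_R\to U_\infty$ in measure on $K$. As $\inf_{B_\Lambda}U_R\le1$,
Proposition~\ref{prop:harnack}(1) bounds $U_R$ in $L^p(B_\Lambda)$ for some $p>1$,
uniformly in $R$. The second claim follows from Vitali's convergence theorem.
\end{proof}

\section{Distance comparison}\label{sec:distance}

We bound $d_g$ by the functions $\uw_x$, and then use concavity to control $\uw_x$
at all small scales by its behavior at the scale $|x|$.

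\begin{lemma}\label{lem:distance}
For all $x,y\in\R^n$,
\[
d_g(x,y)\le C(n)\int_0^{2|x-y|}\bigl(e^{\uw_x(s)}+e^{\uw_y(s)}\bigr)\dd s .
\]
\end{lemma}

\begin{proof}
Let $\rho=2|x-y|>0$ and $B=B_{\rho/2}(x)\subset B_\rho(x)\cap B_\rho(y)$. If
$z=x+r\theta$ with $r<\rho$, then
$d_g(x,z)\le\int_0^\rho e^{w(x+s\theta)}\dd s$. Hence
$\int_Bd_g(x,z)\dd z\le\rho^nI(x,\rho)$, and likewise with $y$ in place of $x$.
Now average $d_g(x,y)\le d_g(x,z)+d_g(y,z)$ over $z\in B$ and apply
Lemma~\ref{lem:length}.
\end{proof}

\begin{lemma}\label{lem:slope}
There is $R_0$ such that, whenever $|x|\ge R_0$ and $0<\rho\le2|x|$,
\[
\int_0^\rho e^{\uw_x(s)}\dd s\le4\,(\rho|x|)^{1/2}e^{\uw(|x|)} .
\]
\end{lemma}

\begin{proof}
Put $R=|x|$. On $B_{1/8}(x/R)$ we have $-m\ln|y|\le\ln\frac87<\ln\frac43$. By
Proposition~\ref{prop:blowdown}, the mean of $w_R$ over this ball is at most
$\ln\frac43$ once $R\ge R_0$, with $R_0$ independent of the direction of $x$. The
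minimum does not exceed the mean, so
\[
\uw_x(R/8)\le\uw(R)+\ln\tfrac43 .
\]
On the other hand, $B_{R/2}(x)\subset B_{3R/2}$ and \eqref{eq:lower} give
\[
\uw_x(R/2)\ge\uw(R)-\ln\tfrac32 .
\]
Thus $\uw_x$ drops by at most $\ln2=\frac12\ln4$ between $R/8$ and $R/2$. By
Lemma~\ref{lem:concave}, its slope is at least $-\frac12$ on $(0,R/8)$. Using
monotonicity for $s\ge R/8$, we find for $0<s\le2R$ that
\[
e^{\uw_x(s)}\le\frac43\,e^{\uw(R)}\max\Bigl\{1,\Bigl(\frac R{8s}\Bigr)^{1/2}\Bigr\}
\le2\,e^{\uw(R)}\Bigl(\frac Rs\Bigr)^{1/2}.
\]
Integrate over $0<s<\rho$.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $a=1-m$.
\begin{enumerate}
\item For every $\varepsilon>0$, we have
$d_g(0,x)\le C_\varepsilon(1+|x|)^{a+\varepsilon}$ on $\R^n$.
\item Let $\Lambda>1$ and $A_\Lambda:=\{\Lambda^{-1}\le|y|\le\Lambda\}$. If
$R\ge\Lambda R_0$, $x,y\in A_\Lambda$ and $|x-y|\le\Lambda^{-1}$, then
\[
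d_{g_R}(x,y)\le C(n,\Lambda)\,|x-y|^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $|x|\ge R_0$. The two lemmas give
\[
d_g(0,x)\le C\int_0^{2|x|}e^{\uw(s)}\dd s+C|x|\,e^{\uw(|x|)} .
\]
It remains to insert $e^{\uw(s)}\le C_\varepsilon(1+s)^{-m+\varepsilon}$ and to
note that $a+\varepsilon>0$.

(2) Apply the two lemmas to the points $Rx$ and $Ry$, with $\rho=2R|x-y|$. Since
$|x|,|y|\ge\Lambda^{-1}$, we obtain
\[
d_{g_R}(x,y)=\frac{d_g(Rx,Ry)}{Re^{\uw(R)}}
\le C\,(\Lambda|x-y|)^{1/2}\,e^{\uw(R/\Lambda)-\uw(R)} .
\]
The last factor is at most $\Lambda$ by \eqref{eq:lower}.
\end{proof}

\section{Blow-down and the dimension estimate}\label{sec:dimension}

\subsection{Convergence of harmonic functions}
\ \\
We use the Cheng--Yau estimate \cite{CY} in the following form. On a complete
$n$-manifold with $\Ric\ge0$, a function that is harmonic and bounded in absolute
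value by $N$ on a geodesic ball of radius $\frac12$ has gradient at most $C(n)N$
on the concentric ball of radius $\frac14$.

\begin{proposition}\label{prop:compact}
Let $R_j\to\infty$, and let $u_j$ be $g_{R_j}$-harmonic functions on $\R^n$ that
are uniformly bounded on each Euclidean ball. Then a subsequence converges locally
uniformly on $\R^n\setminus\{0\}$ to a smooth solution $u$ of
\begin{equation}\label{eq:limit}
u_{rr}+\frac{1+a(n-2)}r\,u_r+\frac1{r^2}\Delta_{\Sph}u=0,\qquad r=|y|>0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\Lambda>1$. By \eqref{eq:lower}, $e^{w_R}\ge(2\Lambda)^{-1}$ on
$B_{2\Lambda}$. So every $g_R$-ball of radius $\frac12$ centered in $A_\Lambda$
lies in $B_{2\Lambda}$. The Cheng--Yau estimate gives
\[
|u_j(x)-u_j(y)|\le C\,d_{g_{R_j}}(x,y),\qquad x,y\in A_\Lambda,
\]
with $C$ independent of $j$; when the distance is at least $\frac14$, this follows
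directly from the bound on $u_j$. By Proposition~\ref{prop:distance}(2), the $u_j$
are equicontinuous on $A_\Lambda$ for the Euclidean distance. A diagonal
subsequence therefore converges locally uniformly on $\R^n\setminus\{0\}$ to a
continuous function $u$.

Write $U_j=U_{R_j}$. Harmonicity of $u_j$ means
$\operatorname{div}(U_j^2\nabla u_j)=0$, that is,
\begin{equation}\label{eq:schr}
\Delta(U_ju_j)=u_j\,\Delta U_j .
\end{equation}
We pass to the limit on $\R^n\setminus\{0\}$. By Proposition~\ref{prop:blowdown},
the left side tends to $\Delta(U_\infty u)$, and $\Delta U_j\to\Delta U_\infty$,
both as distributions. Since $\Delta U_j\le0$, every test function $\eta\ge0$
satisfies
\[
\int\eta\,|\Delta U_j|=-\int U_j\,\Delta\eta\le C_\eta .
\]
Hence $\Delta U_j\to\Delta U_\infty$ weakly as Radon measures. As $u_j\to u$
locally uniformly, the right side of \eqref{eq:schr} tends to $u\,\Delta U_\infty$.

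Thus $\Delta(U_\infty u)=u\,\Delta U_\infty$ as distributions. The function
$U_\infty$ is smooth and positive, so $u$ is smooth by elliptic regularity, and
$\operatorname{div}(|y|^{-m(n-2)}\nabla u)=0$. In polar coordinates this is
\eqref{eq:limit}.
\end{proof}

\subsection{The dimension estimate}
\ \\
Let $\mathcal Y_\ell$ denote the space of spherical harmonics of degree $\ell$, so
that $h_k(\R^n)=\sum_{\ell\le k}\dim\mathcal Y_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $a\le1$, equation \eqref{eq:sigma} gives $\sigma_\ell\ge\ell$. Hence
$k\le ad$ and $h_k(\R^n)\le h_{ad}(\R^n)$. It remains to prove
$h_d(\R^n,g)\le h_k(\R^n)$. Fix $\gamma$ with
\[
\sigma_k\le ad<\gamma<\sigma_{k+1}.
\]
By Proposition~\ref{prop:distance}(1), every $f\in\mathcal H_d(\R^n,g)$ is
$o(|x|^\gamma)$ at infinity.

Suppose that $h_d(\R^n,g)>h_k(\R^n)$. Then for each integer $j\ge1$ there is a
nonzero $f_j\in\mathcal H_d(\R^n,g)$ with
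\begin{equation}\label{eq:orth}
\int_{\Sph}f_j(j\theta)\,Y(\theta)\dd\theta=0
\qquad\text{for all }Y\in\mathcal Y_\ell,\ \ell\le k .
\end{equation}
The function $|x|^{-\gamma}|f_j(x)|$ tends to zero at infinity. By the maximum
principle it does not vanish identically on $\{|x|\ge j\}$, so it attains a
positive maximum on that set at some point $x_j$. Put
\[
R_j:=|x_j|,\qquad\tau_j:=\frac j{R_j}\in(0,1],\qquad
u_j(y):=\frac{f_j(R_jy)}{f_j(x_j)} .
\]
Then $u_j$ is $g_{R_j}$-harmonic and equals $1$ at a point of the unit sphere. The
choice of $x_j$, together with the maximum principle in $B_{\tau_j}$, gives
$|u_j(y)|\le\max\{|y|,\tau_j\}^\gamma$ on $\R^n$. By
Proposition~\ref{prop:compact}, along a subsequence $\tau_j\to\tau\in[0,1]$ and
$u_j$ converges locally uniformly on $\R^n\setminus\{0\}$ to a solution $u$ of
\eqref{eq:limit} with
\begin{equation}\label{eq:bound}
\max_{|y|=1}|u|=1,\qquad |u(y)|\le\max\{|y|,\tau\}^\gamma .
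\end{equation}

For $Y\in\mathcal Y_\ell$, the coefficient
$b(r):=\int_{\Sph}u(r\theta)Y(\theta)\dd\theta$ solves
\[
r^2b''+\bigl(1+a(n-2)\bigr)rb'-\ell(\ell+n-2)\,b=0 .
\]
One solution is $r^{\sigma_\ell}$. A second is $r^{-\sigma_\ell-a(n-2)}$, or
$\ln r$ if $a=\ell=0$, and it is unbounded as $r\to0$. So \eqref{eq:bound} forces
$b(r)=cr^{\sigma_\ell}$. We check that $c=0$ in every case.
\begin{itemize}
\item If $\ell>k$, then $\sigma_\ell>\gamma$, while $b=O(r^\gamma)$ as
$r\to\infty$.
\item If $\ell\le k$ and $\tau=0$, then $\sigma_\ell<\gamma$, while
$b=O(r^\gamma)$ as $r\to0$.
\item If $\ell\le k$ and $\tau>0$, then \eqref{eq:orth} passes to the limit and
gives $b(\tau)=0$.
\end{itemize}
All coefficients of $u$ vanish, so $u\equiv0$. This contradicts \eqref{eq:bound}.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:A}}\label{sec:completion}

By the main theorem of \cite{CH}, which builds on \cite{Z}, a connected complete
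locally conformally flat manifold of dimension $n\ge3$ with $\Ric\ge0$ is one of
the following:
\begin{enumerate}
\item $\R^n$ with a non-flat metric $e^{2w}g_0$;
\item globally conformal to a spherical space form;
\item locally isometric to a round cylinder $\R\times\Sph$;
\item flat.
\end{enumerate}
Manifolds of the second type are compact, so three cases remain.

\subsection{The globally conformal non-flat case}
\ \\
Here $w$ is not constant, so $a<1$. Theorem~\ref{thm:B} gives
$h_d(M)\le h_{ad}(\R^n)\le h_d(\R^n)$ for all $d\ge0$. If $d\ge1$ is an integer,
then $\lfloor ad\rfloor\le d-1$, and therefore
\[
h_d(M)\le h_{d-1}(\R^n)<h_d(\R^n).
\]

\subsection{The cylindrical and flat cases}
\ \\
The Riemannian universal covering $\widetilde M\to M$ does not increase distances,
so pulling back embeds $\mathcal H_d(M)$ in $\mathcal H_d(\widetilde M)$.

In case (3), $\widetilde M=\R\times\Sph$ after scaling. For
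$u\in\mathcal H_d(\widetilde M)$ and $Y\in\mathcal Y_\ell$, the coefficient
$b(t)=\int_{\Sph}u(t,\theta)Y(\theta)\dd\theta$ satisfies
$b''=\ell(\ell+n-2)b$ and grows at most polynomially at both ends. It thus
vanishes for $\ell\ge1$, and $u$ is an affine function of $t$. Hence
$h_d(M)=1=h_d(\R^n)$ for $d<1$, while $h_d(M)\le2<h_d(\R^n)$ for $d\ge1$.

In case (4), $\widetilde M=\R^n$, so $h_d(M)\le h_d(\R^n)$. If equality holds for
some $d\ge1$, the embedding is onto, and every coordinate function is invariant
under the deck transformations. The deck group is then trivial and $M$ is
isometric to $\R^n$. This proves Theorem~\ref{thm:A}. \qed

\end{document}
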